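\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\large\bfseries Patience and Information Aggregation\\ in Strategic Observational Learning}

\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\textbf{Abstract}. Two privately informed, forward-looking players repeatedly choose a binary action and observe each other's choices. Signals are continuous and unbounded, and no symmetry is assumed. Under a regularity condition, which holds for normal signals with arbitrary precisions, \emph{every} Nash equilibrium yields nearly the complete-information payoff when the common discount factor is close to one. Patience is needed: in the normal model with unequal precisions, impatient players herd on the wrong action with probability bounded away from zero in every equilibrium.

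\section{Introduction}

People who keep watching one another's choices tend to end up making the same choice. It is much less clear that they make the right one. A choice is a coarse summary of what a person knows, so two people can settle on an action that both would reject if they compared their evidence. A forward-looking person has a reason to probe further. But probing means taking an action she believes to be wrong, and it distorts what the other side infers.

How much, then, do forward-looking agents learn from each other? Migrow (2022) studies this question with two players. He shows that when the signal structure is symmetric, myopic play is an equilibrium and eventually aggregates the two signals. He also shows that in the asymmetric model myopic play is not an equilibrium of the infinite game. What players learn without symmetry, or in equilibria with general strategies, was left open.

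This paper answers the question for patient players. In the model, each player receives one private signal about a real-valued state. In every period she chooses $-1$ or $+1$ and earns the product of her action and the state. Actions are public and payoffs are not observed. The benchmark is the payoff that a player would earn if she saw both signals at the outset.

Our main result, Theorem \ref{th:main}, shows that \emph{the whole set of equilibrium payoffs shrinks to this benchmark} as the common discount factor tends to one. The probability of a long-run mistake vanishes as well. The result covers all Nash equilibria, including mixed, asymmetric and non-monotonic ones, so it needs no assumption on off-path beliefs. Its conditions hold, for example, under normal noise with any two precisions and any prior of finite variance.

The conclusion may be unexpected. In repeated games patience usually enlarges the set of equilibrium payoffs, and communication games usually have coarse equilibria even when interests coincide. Here neither coarse communication nor a long and costly exchange can be sustained.

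The argument has two parts. First, patient players take different actions only for a vanishing fraction of discounted time. This does not follow from eventual agreement, since a war of attrition could last for a time of order $1/(1-\delta)$. But in a disagreement the player with the weaker signal is the one who is wrong. The weakest types who remain have almost nothing to learn and prefer to concede, and this makes the disagreement unravel quickly.

Second, players who act alike can make almost no mistakes. Consider pairs of types whose signals exactly offset each other, and make both signals slightly stronger. Because each type can imitate her neighbors, the change in her equilibrium loss is determined by the mistakes she makes. The two players make the same mistakes and their signals point in opposite directions, so the two changes cancel, up to a term proportional to the losses themselves. Extremely strong types lose almost nothing, because they can ignore the other player. The cancellation passes this property down to all types.

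Finally, Theorem \ref{th:imp} shows that patience is needed. Unless the two players' myopic thresholds match after every history of disagreement, impatient players herd on the wrong action with probability bounded away from zero. Under the same condition, no threshold equilibrium aggregates information exactly at any fixed discount factor.

\medskip

\noindent\textbf{Related Literature}. The closest paper is Migrow (2022), whose model we use. We know of no earlier result in which observing binary actions forces a fixed group of players with continuous signals to pool their information in every equilibrium.

A long literature studies agreement, beginning with Aumann (1976) and Geanakoplos and Polemarchakis (1982). Gale and Kariv (2003), Rosenberg, Solan and Vieille (2009) and Mossel, Sly and Tamuz (2015) establish eventual agreement on actions, up to indifference. Mossel, Sly and Tamuz (2015) and Mossel et al.\ (2020) derive learning from agreement in large populations, and Huang, Strack and Tamuz (2024) bound the speed of learning when new signals keep arriving. In a fixed group, agreement on \emph{beliefs} implies aggregation under conditional independence or related conditions (Mossel, Sly and Tamuz, 2011; Frongillo, Neyman and Waggoner, 2021; Kong and Schoenebeck, 2022). Ostrovsky (2012) proves aggregation in all equilibria of trading games with separable securities, where actions are continuous. With binary actions agreement alone is not enough, as Theorem \ref{th:imp} shows.

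A second literature asks what patient players can achieve in \emph{some} equilibrium. Rosenberg, Solan and Vieille (2013) consider two players with finitely many signals who care about independent states. If each holds information valuable to the other, all payoffs between autarky and complete information are limit equilibrium payoffs. Luo and Wolitzky (2026) prove folk theorems for social learning. In their baseline game with binary states, signals and actions, patient players can approach the pooled-information payoff whatever the size of the population. We treat only two players, but show that with continuous and unbounded signals they \emph{must} approach it.

Bognar, Meyer-ter-Vehn and Smith (2008) and Meyer-ter-Vehn, Smith and Bognar (2018) study two jurors who argue until one concedes. With common interests and small delay costs the longest conversation is nearly efficient, but conversations of bounded length are equilibria too. There the rules impose a joint verdict that ends the game. In our setting agreement has to be derived, and nobody can end the game.

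Unbounded signals play a role reminiscent of Smith and S{\o}rensen (2000). Our envelope argument follows Milgrom and Segal (2002), and the device of adding two players' envelope conditions goes back to Myerson and Satterthwaite (1983). Bounding the cost of non-myopic play by the value of information is also familiar, for instance from Rosenberg, Solan and Vieille (2009).

\section{Model}

At each date $t=0,1,\dots,\bar T$, where $\bar T\le\infty$, players $a$ and $b$ simultaneously choose actions $z_i(t)\in\{-1,+1\}$. The state $x\in\R$ is unobserved. Its prior $F$ has finite variance and gives positive probability to both $x>0$ and $x<0$.

\medskip
\noindent\textit{Payoffs}: Player $i$ has a discount factor $\delta_i\in(0,1)$, and we allow $\delta_i=1$ if $\bar T<\infty$. Her payoff is $\E\sum_t p_i(t)z_i(t)x$, where $p_i(t)=\delta_i^t/\sum_{\tau\le\bar T}\delta_i^\tau$. We measure the distance from the patient limit by
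\[
\e=\max\Big\{p_a(0),\ p_b(0),\ \tfrac12\sum_t|p_a(t)-p_b(t)|\Big\}.
\]
In the infinite game with a common discount factor, $\e=1-\delta$. More generally, $\e\to0$ when $\delta\to1$ and $\bar T\to\infty$ at any relative speed. It also tends to zero in the infinite game when $\delta_a,\delta_b\to1$ with $(1-\delta_a)/(1-\delta_b)\to1$.

\medskip
\noindent\textit{Signals and information}: Before date $0$, player $i$ privately observes a signal $s_i\in\R$. Given $x$, the signals are independent with positive densities $g_i(s_i|x)$. Let $L_i(s|x)=g_i(s|x)/g_i(s|0)$.\footnote{If $0$ is not a possible state, $g_i(\cdot|0)$ can be any positive reference density for which [A.1] holds.} Throughout, signals are ordered and unbounded in the following sense.

\smallskip
[A.1] For $x\ne0$, $L_i(\cdot|x)$ is continuous and unbounded. It is strictly increasing if $x>0$ and strictly decreasing if $x<0$.
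\smallskip

The \emph{normal model} is an example. There $x$ is normal with mean $0$, and player $i$ observes $x$ plus normal noise with precision $\tau_i$.

\medskip
\noindent\textit{Strategies and equilibrium}: The history $h_t$ lists all actions before date $t$. A strategy maps a player's signal and the history, measurably, into a lottery over actions. By an equilibrium we mean any Bayesian Nash equilibrium. This includes all perfect Bayesian equilibria.

\medskip
\noindent\textit{The benchmark}: Let $z^*$ be the sign of $\E[x|s_a,s_b]$, and call an action \emph{wrong} if it differs from $z^*$. The complete-information payoff is $V^*=\E[z^*x]$. We write player $i$'s payoff as $V^*-2\Lambda_i$ and call $\Lambda_i\ge0$ her \emph{loss}.

\section{More on Signals and Beliefs}

We write $\E[X;G]$ for $\E[X\mathbf 1_G]$, and $X^+,X^-$ for the positive and negative parts of $X$.

\subsection{Independent Types}
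A standard change of measure makes the signals independent. Under $\Pb_0$, let the signals be drawn independently from $g_a(\cdot|0)$ and $g_b(\cdot|0)$, with strategies unchanged. Define
\[
W=\int xL_a(s_a|x)L_b(s_b|x)\,dF(x).
\]
Then $\E[xZ]=\E_0[WZ]$ for every bounded function $Z$ of signals and actions. Hence our game is equivalent to one with independent types and stage payoff $z_iW$. In particular $z^*=\operatorname{sign}W$ and $V^*=\E_0|W|<\infty$.

\begin{obs}\label{obs:W}
There is a continuous increasing relabeling $u$ of $s_a$ and a continuous decreasing relabeling $v$ of $s_b$, each onto $\R$, with the following properties. The function $W(u,v)$ is continuous, strictly increasing in $u$, strictly decreasing in $v$, and zero when $u=v$. With either argument fixed, $|W|$ is $\Pb_0$-integrable in the other, and tends to infinity as the other tends to $\pm\infty$.
\end{obs}

\begin{proof}
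Write $W=W_1-W_2$, where $W_1$ and $W_2$ integrate $|x|L_aL_b$ over $x>0$ and $x<0$. By [A.1], $W_1$ increases in both signals and $W_2$ decreases. Both are $\Pb_0$-integrable, so by monotonicity they are finite everywhere, and integrable in one signal for every value of the other. They are strictly monotone, and continuous by dominated convergence. By monotone convergence, $W\to\pm\infty$ as either signal tends to $\pm\infty$. Hence $W=0$ exactly when $s_a=\chi(s_b)$, for a continuous decreasing bijection $\chi$ of $\R$. Take $u=s_a$ and $v=\chi(s_b)$.
\end{proof}

From now on the types are $u$ and $v$, so $z^*=+1$ exactly when $u>v$. We are free to apply the same increasing bijection of $\R$ to both. The properties above are preserved if we reverse the signs of $u$, $v$, $W$ and the actions. They are also preserved if we exchange the players and reverse the signs of $W$ and the actions. We use these two transformations to omit parallel cases.

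An equilibrium always exists. Balder (1988) proves existence in Bayesian games with compact metric action spaces, independent types, and measurable payoffs that are continuous in actions and bounded by an integrable function of types. We apply this with complete contingent plans as the actions, in the product topology, and with the bound $|W|$. Kuhn's theorem converts the result into behavior strategies.

\subsection{Beliefs}
The probability of a history given $(u,v)$ is a function of $u$ times a function of $v$. So under $\Pb_0$ the types remain independent after every on-path history $h_t$. Let $\mu_t$ and $\nu_t$ be their conditional distributions. These have bounded densities with respect to $\mu_0$ and $\nu_0$, and so have no atoms.

Let $T_a$ and $T_b$ be random dates with distributions $p_a$ and $p_b$, independent of types and play, and coupled so that they differ with probability at most $\e$. Write $T=T_a$. Then
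\[
\Lambda_i=\E_0\big[|W|;\ z_i(T_i)\neq z^*\big].
\]

\subsection{Conceding}
Player $a$ can always concede by playing $-1$ forever, and $b$ can concede by playing $+1$ forever. The expected losses per period from conceding at date $t$ are
\[
R^a_t(u)=\int_{v<u}|W(u,v)|\,d\nu_t(v),\qquad R^b_t(v)=\int_{u<v}|W(u,v)|\,d\mu_t(u).
\]
In equilibrium, a player for whom conceding is cheap cannot lose much.

\begin{obs}\label{obs:quit}
In any equilibrium, for every measurable function $\eta\ge0$,
\[
\E_0\big[|W|;\ z_a(T)\ne z^*,\ R^a_{T+1}(u)\le\eta(u)\big]\le\E_0[\eta(u)]+2\e V^*.
\]
The same holds for $b$, with $R^b_{T+1}(v)$ and $\eta(v)$.
\end{obs}

\begin{proof}
Let $\sigma$ be the first date $t$ with $R^a_t(u)\le\eta(u)$. Player $a$ can follow her strategy until $\sigma$ and then concede. This leaves her losses before $\sigma$ unchanged, and her expected loss from $\sigma$ onward is at most $\E_0[\eta(u)]$. The deviation is not profitable, so
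\[
\E_0\big[|W|;\ z_a(T_a)\neq z^*,\ T_a\ge\sigma\big]\le\E_0[\eta(u)].
\]
If $R^a_{T_a+1}(u)\le\eta(u)$, then $T_a\ge\sigma$ or $T_a=\sigma-1$. The second event contributes at most $\e V^*$, since $T_a$ is independent of types and play. The argument for $b$ is the same, and replacing $T_b$ by $T$ costs at most another $\e V^*$.
\end{proof}

\section{Disagreement in Equilibrium}

This section shows that patient players spend almost all of their discounted time in agreement. It uses only [A.1].

\begin{proposition}\label{prop:agree}
Along any sequence of equilibria with $\e\to0$, we have $\Pb_0(z_a(T)\ne z_b(T))\to0$.
\end{proposition}

\begin{proof}
Let $D$ be the event that $z_a(T)=+1$ and $z_b(T)=-1$. The opposite disagreement is parallel. On $D$, \emph{the player with the lower type is wrong}. Write $\mu,\nu,R^a,R^b$ for the values at date $T+1$. The pair $(T,h_{T+1})$ determines whether $D$ occurs, and given this pair the types have distribution $\mu\otimes\nu$.

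\medskip
\noindent\textbf{Step 1.} Fix $y<m$ and $\theta>0$. Let $\mathcal E$ be the event that $D$ occurs and
\[
\mu(m,\infty)\ge\theta,\qquad \nu(m,\infty)\ge\theta,\qquad \mu(-\infty,y]+\nu(-\infty,y]\ge\theta .
\]
Then $\Pb_0(\mathcal E)\to0$.

\smallskip
For $u,v\le y$, put $A(u)=|W(u,m)|$ and $B(v)=|W(m,v)|$. By Observation \ref{obs:W}, both are at least some $c>0$, both tend to infinity at $-\infty$, and
\[
C:=\E_0[A(u);u\le y]+\E_0[B(v);v\le y]<\infty .
\]
Monotonicity of $W$ gives, for $u,v\le y$,
\begin{equation}\label{eq:far}
|W(u,v)|\le\max\{A(u),B(v)\}=\frac{A(u)B(v)}{\min\{A(u),B(v)\}}\le\frac{A(u)B(v)}{c}.
\end{equation}
Fix $d\in(0,1/c)$. There are points $-\infty=y_0<y_1<\dots<y_N=y$ such that
\begin{equation}\label{eq:near}
|W(u,v)|\le d\,A(u)B(v)\quad\text{whenever }u,v\in(y_{j-1},y_j].
\end{equation}
Indeed, choose $y_1$ so low that $A,B\ge1/d$ below it, and apply the middle expression in \eqref{eq:far}. On $[y_1,y]^2$, use the fact that $W$ is uniformly continuous and vanishes on the diagonal. Set $\gamma_k=c\theta(cd)^k$ for $k=0,\dots,2N$. None of these constants depends on the equilibrium or on $\e$.

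For $w\le y$, the weight of the types below $w$ is
\[
G(w)=\int_{u\le w}A\,d\mu+\int_{v\le w}B\,d\nu .
\]
The function $G$ is continuous and nondecreasing, $G(-\infty)=0$, and $G(y)\ge\gamma_0$ on $\mathcal E$. For $k=0,\dots,2N-1$, let $\mathcal E_k$ be the event that $\mathcal E$ occurs and none of $G(y_1),\dots,G(y_N)$ lies in $(\gamma_{k+1},\gamma_k)$. These $2N$ intervals are disjoint, so on $\mathcal E$ at least $N$ of the events $\mathcal E_k$ occur. Hence
\begin{equation}\label{eq:pigeon}
\Pb_0(\mathcal E)\le2\max_k\Pb_0(\mathcal E_k).
\end{equation}

On $\mathcal E_k$, let $j$ be the first index with $G(y_j)\ge\gamma_k$. Then $G(y_{j-1})\le\gamma_{k+1}$, and $G(w)=\gamma_k$ for some $w\in(y_{j-1},y_j]$. Take $u\le w$. In the integral that defines $R^a(u)$, apply \eqref{eq:far} to $v\le y_{j-1}$ and \eqref{eq:near} to the remaining $v<u$. This gives
\[
R^a(u)\le A(u)\big(\gamma_{k+1}/c+d\gamma_k\big)=2d\gamma_kA(u).
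\]
Likewise $R^b(v)\le2d\gamma_kB(v)$ for $v\le w$. So the types below $w$ can concede cheaply.

These types also suffer substantial losses. If $u\le w$ and $v>m$, then $a$ is wrong and $|W|\ge A(u)$. If $v\le w$ and $u>m$, then $b$ is wrong and $|W|\ge B(v)$. Given any $(T,h_{T+1})$ in $\mathcal E_k$, these two cases contribute at least $\theta G(w)=\theta\gamma_k$ to the expectation of $|W|$. Apply Observation \ref{obs:quit} to $a$ with $\eta=2d\gamma_kA\mathbf 1_{u\le y}$ and to $b$ with $\eta=2d\gamma_kB\mathbf 1_{v\le y}$, and add:
\[
\theta\gamma_k\,\Pb_0(\mathcal E_k)\le2d\gamma_kC+4\e V^*.
\]
By \eqref{eq:pigeon}, $\Pb_0(\mathcal E)\le4dC/\theta+8\e V^*/(\theta\gamma_{2N})$. Let $\e\to0$ and then $d\to0$.

\medskip
\noindent\textbf{Step 2.} $\E_0[R^a(u);\ D,\ u<v]\to0$.

\smallskip
Given $(T,h_{T+1})$, draw $v'$ from $\nu$, independently of $(u,v)$. Fix $y<m$. The conditional probability of $\{v'\le y,\ u>m,\ v>m\}$ is $\nu(-\infty,y]\,\mu(m,\infty)\,\nu(m,\infty)$, which is below $\theta$ on $D\setminus\mathcal E$. Since $\theta$ is arbitrary, Step 1 gives
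\[
\Pb_0(D,\ v'\le y<m<u<v)\to0 .
\]
In every equilibrium, $(u,v')$ has the unconditional distribution $\mu_0\otimes\nu_0$. The event $\{v'<u\}$ is the union of the events $\{v'\le y<m<u\}$ over rational $y<m$. So a fixed finite collection of these events covers all but an arbitrarily small part of its probability. It follows that $\Pb_0(D,\ v'<u<v)\to0$. Finally,
\[
\E_0[R^a(u);\ D,\ u<v]=\E_0[W(u,v');\ D,\ v'<u<v]\to0,
\]
because $W(u,v')$ has a fixed integrable distribution.

\medskip
\noindent\textbf{Step 3.} $\Pb_0(D)\to0$.

\smallskip
Fix a constant $\eta>0$. By Step 2 and Markov's inequality, $\Pb_0(D,\ u<v,\ R^a(u)>\eta)\to0$. Since $a$ is wrong on $D\cap\{u<v\}$, Observation \ref{obs:quit} gives
\[
\E_0\big[|W|;\ D,\ u<v,\ R^a(u)\le\eta\big]\le\eta+2\e V^* .
\]
As $\eta$ is arbitrary, $\E_0[|W|;D,\ u<v]\to0$. The case $v<u$ is parallel. The claim follows because $|W|>0$ almost surely.
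\end{proof}

\section{Patience}

We now add smoothness and a condition on one tail. Subscripts on $W$ denote partial derivatives. The model is \emph{regular} if, for some labeling as in Observation \ref{obs:W}, the following two conditions hold.

\smallskip
[A.2] The distributions $\mu_0$ and $\nu_0$ have positive, locally Lipschitz densities $\alpha$ and $\beta$. The function $W$ is continuously differentiable, and $\E_0[|W_u|+|W_v|]<\infty$.

\smallskip
[A.3] There is a measurable, locally bounded $\rho\ge0$ with $|W_u+W_v|\le(\rho(u)+\rho(v))|W|$, such that
\begin{equation}\label{eq:tail}
\liminf_{Y\to\infty}\ \exp\Big(\int_0^Y\lambda\Big)\int_Y^\infty\lambda(y)r(y)\,dy=0,
\end{equation}
where $\lambda=\rho+\max\{0,-\alpha'/\alpha,-\beta'/\beta\}$ and
\[
r(y)=\alpha(y)\int_y^\infty|W(y,v)|\beta(v)\,dv+\beta(y)\int_y^\infty|W(u,y)|\alpha(u)\,du .
\]

\smallskip
Here $r(y)$ is the weighted loss of the two types $u=y$ and $v=y$ if $a$ always plays $+1$ and $b$ always plays $-1$. Note that $\int r=V^*$. For large $y$ such a loss requires \emph{two} extreme and opposed signals, so $r$ decays quickly. Condition \eqref{eq:tail} asks that it decay quickly enough. Standard signal structures satisfy it.

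\begin{proposition}\label{prop:reg}
Suppose that, after an increasing relabeling of signals, $g_i(s|x)=g_i(s|0)e^{sx-\psi_i(x)}$, where $g_i(\cdot|0)$ is positive, locally Lipschitz, and log-concave in each tail. Then the model is regular for every prior $F$.
\end{proposition}

The proof is in the Appendix. The two players may have different signal families. The class includes normal noise with any precisions. It also includes the binary-state model $x=\pm1$ whenever each player's log-likelihood ratio has a positive, locally Lipschitz density with log-concave tails in each state.

\begin{theorem}\label{th:main}
Suppose the model is regular. For every $\eta>0$ there is $\e_0>0$ such that, if $\e\le\e_0$, then in every equilibrium and for both players:

(i) the loss satisfies $\Lambda_i\le\eta$;

(ii) $\sum_tp_i(t)\,\Pb(z_i(t)\ne z^*)\le\eta$;

(iii) if $\bar T=\infty$, then $\limsup_{t\to\infty}\Pb(z_i(t)\ne z^*)\le\eta$.
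\end{theorem}

\begin{proof}
Take any sequence of equilibria with $\e\to0$. It suffices to show that the three quantities tend to zero along it. Let $e_i(u,v)$ be the probability that $z_i(T_i)\ne z^*$ given the types. Proposition \ref{prop:agree} gives
\[
\E_0|e_a-e_b|\le\Pb_0(z_a(T)\ne z_b(T))+\e\to0 .
\]
By [A.2] and dominated convergence,
\begin{equation}\label{eq:Delta}
\Delta:=\E_0\big[(|W_u|+|W_v|)\,|e_a-e_b|\big]\to0 .
\end{equation}
Let $\ell_a(u)$ be the infimum of the losses that type $u$ can obtain against $b$'s equilibrium strategy, computed under $\Pb_0$. Define $\ell_b(v)$ likewise. The infimum can be taken over a countable dense set of plans, so in equilibrium almost every type attains it:
\[
\ell_a(u)=\int|W|e_a\,d\nu_0,\qquad \ell_b(v)=\int|W|e_b\,d\mu_0\qquad\text{a.e.}
\]
Put $\Psi(y)=\alpha(y)\ell_a(y)+\beta(y)\ell_b(y)$. Then $\int\Psi=\Lambda_a+\Lambda_b$. Also $0\le\Psi\le r$, because $a$ can always play $+1$ and $b$ can always play $-1$.

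\medskip
\noindent\textbf{Step 1.} The functions $\ell_a$ and $\ell_b$ are locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq:env}
\ell_a'(u)=\int z^*W_u\,e_a\,d\nu_0,\qquad \ell_b'(v)=\int z^*W_v\,e_b\,d\mu_0 .
\end{equation}

Against $b$'s strategy, any possibly random plan of $a$ induces a discounted average action $q(v)\in[-1,1]$. The set $\mathcal Q$ of attainable functions $q$ does not depend on $u$. We have $2\ell_a=U^*-U$, where
\[
U(u)=\sup_{q\in\mathcal Q}\int W(u,v)q(v)\,d\nu_0,\qquad U^*(u)=\sup_{|q|\le1}\int W(u,v)q(v)\,d\nu_0 .
\]
Let $M(u)=\int W(u,v)\,d\nu_0$. Since $W_u\ge0$, Tonelli's theorem shows that $M$ is locally absolutely continuous, with $M'(u)=\int W_u\,d\nu_0<\infty$ almost everywhere. The increments of $U$ and $U^*$ are bounded in absolute value by those of $M$, so they are locally absolutely continuous too.

At any $u$ where this formula for $M'$ holds, the nonnegative difference quotients of $W(\cdot,v)$ converge to $W_u(u,v)$ in $L^1(\nu_0)$, by Scheff\'e's lemma. So for each fixed $q$, the function $\int W(\cdot,v)q(v)\,d\nu_0$ has derivative $\int W_uq\,d\nu_0$ at $u$. For almost every $u$, it touches $U$ from below at $u$ when $q$ is type $u$'s equilibrium choice, $z^*(1-2e_a)$. It touches $U^*$ from below at $u$ when $q=z^*$. Equating derivatives and subtracting gives \eqref{eq:env} for $a$. The argument for $b$ is parallel.

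\medskip
\noindent\textbf{Step 2.} For every $y$,
\begin{equation}\label{eq:key}
\Psi(y)\le\Delta+\int_y^\infty\lambda\Psi .
\end{equation}

Since $\Psi$ is integrable, $\Psi(Y)\to0$ along some sequence $Y\to\infty$. Integrate $-\Psi'$ from $y$ to $Y$ and take this limit. Using \eqref{eq:env} and $-\alpha'\ell_a-\beta'\ell_b\le(\lambda-\rho)\Psi$, we obtain
\[
\Psi(y)\le\int_y^\infty(\lambda-\rho)\Psi-\E_0[z^*W_ue_a;\ u>y]-\E_0[z^*W_ve_b;\ v>y].
\]
On $\{u>y\ge v\}$ we have $z^*W_u\ge0$, and on $\{v>y\ge u\}$ we have $z^*W_v\ge0$. Dropping these two regions,
\begin{equation}\label{eq:both}
\Psi(y)\le\int_y^\infty(\lambda-\rho)\Psi-\E_0\big[z^*(W_ue_a+W_ve_b);\ u>y,\ v>y\big].
\end{equation}
In the remaining region the two terms nearly cancel. By [A.3],
\begin{align*}
|W_ue_a+W_ve_b|&\le|W_u+W_v|\min\{e_a,e_b\}+(|W_u|+|W_v|)|e_a-e_b|\\
&\le\rho(u)|W|e_a+\rho(v)|W|e_b+(|W_u|+|W_v|)|e_a-e_b| .
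\end{align*}
So the expectation in \eqref{eq:both} is at most $\int_y^\infty\rho\Psi+\Delta$ in absolute value. This proves \eqref{eq:key}.

\medskip
\noindent\textbf{Step 3.} $\Lambda_a+\Lambda_b\to0$.

\smallskip
For $y\le Y$, \eqref{eq:key} and $\Psi\le r$ give $\Psi(y)\le\Delta+\int_Y^\infty\lambda r+\int_y^Y\lambda\Psi$. By Gr\"onwall's inequality,
\[
\Psi(y)\le\Big(\Delta+\int_Y^\infty\lambda r\Big)\exp\Big(\int_y^Y\lambda\Big).
\]
Hence, for $0<K\le Y$,
\[
\Lambda_a+\Lambda_b\le\int_{|y|>K}r+2K\Big(\Delta+\int_Y^\infty\lambda r\Big)\exp\Big(\int_{-K}^Y\lambda\Big).
\]
On the right, only $\Delta$ depends on the equilibrium. First let $\e\to0$ and use \eqref{eq:Delta}. Then let $Y\to\infty$ along a sequence given by \eqref{eq:tail}. Finally let $K\to\infty$. This proves (i).

\medskip
\noindent\textbf{Step 4.} Parts (ii) and (iii) hold.

\smallskip
For any event $H$ determined by signals, actions and the random dates, and any $c>0$,
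\begin{equation}\label{eq:prob}
\Pb(H)\le\Pb\big(|\E[x|s_a,s_b]|\le c\big)+\E_0[|W|;H]/c .
\end{equation}
The first term vanishes as $c\to0$, so (i) implies (ii).

For (iii), fix an equilibrium and a player $i$. Let $k_t=\E_0[|W|;z_i(t)\ne z^*]$. Let $\underline k_t\le k_t$ be the expected loss from the action that is myopically best given her information at $t$. Her information grows, so $\underline k_t$ decreases to a limit $\underline k\le\Lambda_i$. She could repeat that action from $t$ onward, so
\[
\underline k_t\ge(1-\delta_i)\sum_{\tau\ge t}\delta_i^{\tau-t}k_\tau\ge(1-\delta_i)k_t+\delta_i\underline k .
\]
Therefore $\limsup_tk_t\le\underline k\le\Lambda_i$, and (iii) follows from (i) and \eqref{eq:prob}.
\end{proof}

No strategy profile pays more than $V^*$. So Theorem \ref{th:main} also answers, for patient players, a question of Migrow (2022): the gain that a planner could obtain over equilibrium play vanishes.

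\subsection*{Two Examples That Illustrate Theorem \ref{th:main}}
Both examples have bounded types, so they lie outside [A.1]. The first displays the cancellation in Step 2. Let $u$ and $v$ be uniform on $[0,1]$, let $W=u-v$, and suppose the players make the same mistakes, $e_a=e_b=e$. The types $u=1$ and $v=1$ know the right action, so $\ell_a(1)=\ell_b(1)=0$. Integrating \eqref{eq:env} from $y$ to $1$ gives
\begin{align*}
\ell_a(y)+\ell_b(y)&=-\E_0[z^*e;\ u>y]+\E_0[z^*e;\ v>y]\\
&=-\E_0\big[e;\ \min\{u,v\}\le y<\max\{u,v\}\big]\le0 .
\end{align*}
Losses are nonnegative, so they are all zero.

The second example shows that the theorem fails without strong types. Let $x=+1$ with probability $4/7$ and $x=-1$ otherwise, with $u\in[3,5]$ and $v\in[0,6]$. If $x=+1$, then $u$ has density $u/8$ and $v$ is uniform. If $x=-1$, then $u$ is uniform and $v$ has density $v/18$. Relative to uniform $\mu_0$ and $\nu_0$, we have $W=(u-v)/7$.

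Let $b$ play $+1$ forever if $v<4$, and $-1$ forever otherwise. Let $a$ play $+1$ at date $0$ and copy $b$'s first action afterwards. Player $b$ can learn nothing, and the mean of $u$ is $4$, so his strategy is optimal. Player $a$ can learn only whether $v<4$. The mean of $v$ is $3$ initially, and then $2$ or $5$, so her strategy is optimal too. This is an equilibrium for all discount factors, and $a$'s signal is never used.

\section{Impatience}

This section assumes only [A.1] and $\bar T=\infty$. For an open interval $S$, let $m_a(S)$ and $m_b(S)$ solve
\[
\int_SW(m_a(S),v)\,d\nu_0(v)=0,\qquad\int_SW(u,m_b(S))\,d\mu_0(u)=0 .
\]
These are the myopic thresholds of a player who knows that the other's type lies in $S$. By Observation \ref{obs:W}, they are unique and belong to $S$.

\begin{definition}
Start from $S=\R$. Whenever $m_a(S)=m_b(S)$, cut $S$ at this point and repeat with each of the two pieces. The model is \emph{balanced} if the two thresholds coincide on every interval reached in this way.
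\end{definition}

The Appendix shows that the normal model is balanced if and only if $\tau_a=\tau_b$. A \emph{threshold strategy} is a pure strategy that plays $+1$ when $s_i$ exceeds a history-dependent cutoff, possibly infinite, and $-1$ when $s_i$ is below it.

\begin{theorem}\label{th:imp}
Suppose the model is not balanced.

(i) There are $\delta_0>0$ and $c>0$ such that, if $\delta_a,\delta_b<\delta_0$, then in every equilibrium, with probability at least $c$, both players are wrong at all but finitely many dates.

(ii) For any discount factors, there is no equilibrium in threshold strategies in which both players' actions converge to $z^*$ almost surely.
\end{theorem}

\begin{proof}
At any on-path history, almost every type of $a$ that reaches the history and satisfies
\begin{equation}\label{eq:onestep}
(1-\delta_a)\int W^+d\nu_t>\int W^-d\nu_t
\end{equation}
plays $+1$. Indeed, playing $-1$ today already costs her more than playing $+1$ forever. Parallel statements hold for the action $-1$ and for player $b$. We prove (i) here and (ii) in the Appendix.

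Let $S$ be an interval reached in the definition on which $m_a=m_a(S)$ and $m_b=m_b(S)$ differ. Say $m_a<m_b$; the other case is parallel. Let $h$ be the history of disagreements after which myopic play reveals that both types lie in $S$. Take any sequence of equilibria with $\delta_a,\delta_b\to0$.

Say that a history \emph{approaches} $S_a\times S_b$ if the following holds for each $i$ and each neighborhood of the finite endpoints of $S_i$. Eventually along the sequence, almost every type outside that neighborhood plays her part of the history with probability one if she is in $S_i$, and with probability zero otherwise.

At such a history the integrals in \eqref{eq:onestep} converge, by dominated convergence, and they are monotone in $u$. So for any $\theta>0$, eventually the types above $m_a(S_b)+\theta$ play $+1$ and those below $m_a(S_b)-\theta$ play $-1$. The same reasoning applies to $b$. By induction, $h$ approaches $S\times S$, and $h$ followed by $(+1,+1)$ approaches $S_a\times S_b$ with
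\[
S_a=S\cap(m_a,\infty),\qquad S_b=S\cap(-\infty,m_b).
\]

Since $W(m_a,v)<0$ for $v\ge m_b$, we have $m_a(S_b)<m_a=\inf S_a$. Likewise $m_b(S_a)>m_b=\sup S_b$. So for small discount factors, almost all remaining types of $a$ satisfy \eqref{eq:onestep}, and those of $b$ satisfy its analogue. They all play $+1$. Beliefs then do not change, and the same inequalities apply at every later date. The action $+1$ is wrong when $m_a<u<v<m_b$. Thus (i) holds with $c=\frac12\Pb(m_a<u<v<m_b)>0$.
\end{proof}

In the normal model with unequal precisions, then, every equilibrium leaves information unused when the players are impatient, and every equilibrium uses nearly all of it when they are patient.

\section{Conclusions}

In a regular model, two equally patient players who only observe each other's binary actions do nearly as well as if they shared their signals. This holds in every equilibrium and requires no symmetry. Patient players agree almost all the time, and the ability of each type to imitate slightly stronger types then removes almost all mistakes.

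Several questions remain open. First, we give no rate of convergence. Second, we do not know whether the tail condition \eqref{eq:tail} can be dropped, or whether Theorem \ref{th:main} holds when one player is much more patient than the other. Third, the proof uses the fact that offsetting pairs of signals form a curve. With three or more players they form a surface, and the argument does not extend.

\section*{References}

{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}
\item Aumann, R. J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.
\item Balder, E. J. (1988). Generalized equilibrium results for games with incomplete information. \emph{Mathematics of Operations Research} 13, 265--276.
\item Bognar, K., M. Meyer-ter-Vehn and L. Smith (2008). A conversational war of attrition. Working paper.
\item Frongillo, R., E. Neyman and B. Waggoner (2021). Agreement implies accuracy for substitutable signals. arXiv:2111.03278.
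\item Gale, D. and S. Kariv (2003). Bayesian learning in social networks. \emph{Games and Economic Behavior} 45, 329--346.
\item Geanakoplos, J. and H. Polemarchakis (1982). We can't disagree forever. \emph{Journal of Economic Theory} 28, 192--200.
\item Huang, W., P. Strack and O. Tamuz (2024). Learning in repeated interactions on networks. \emph{Econometrica} 92, 1--27.
\item Kong, Y. and G. Schoenebeck (2022). False consensus, information theory, and prediction markets. arXiv:2206.02993.
\item Luo, D. and A. Wolitzky (2026). Folk theorems for social learning. arXiv:2611.25280.
\item Meyer-ter-Vehn, M., L. Smith and K. Bognar (2018). A conversational war of attrition. \emph{Review of Economic Studies} 85, 1897--1935.
\item Migrow, D. (2022). Strategic observational learning. arXiv:2212.09889.
\item Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.
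\item Mossel, E., M. Mueller-Frank, A. Sly and O. Tamuz (2020). Social learning equilibria. \emph{Econometrica} 88, 1235--1267.
\item Mossel, E., A. Sly and O. Tamuz (2011). From agreement to asymptotic learning. arXiv:1105.4765.
\item Mossel, E., A. Sly and O. Tamuz (2015). Strategic learning and the topology of social networks. \emph{Econometrica} 83, 1755--1794.
\item Myerson, R. B. and M. A. Satterthwaite (1983). Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29, 265--281.
\item Ostrovsky, M. (2012). Information aggregation in dynamic markets with strategic traders. \emph{Econometrica} 80, 2595--2647.
\item Rosenberg, D., E. Solan and N. Vieille (2009). Informational externalities and emergence of consensus. \emph{Games and Economic Behavior} 66, 979--994.
\item Rosenberg, D., E. Solan and N. Vieille (2013). Strategic information exchange. \emph{Games and Economic Behavior} 82, 444--467.
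\item Smith, L. and P. S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68, 371--398.
\end{list}}

\section*{Appendix}

\noindent\textbf{Proof of Proposition \ref{prop:reg}}. Here $L_i(s|x)=e^{sx-\psi_i(x)}$, so [A.1] holds. We have $W=\varphi(s_a+s_b)$, where
\[
\varphi(s)=\int x\,e^{sx-\psi_a(x)-\psi_b(x)}\,dF(x).
\]
By the proof of Observation \ref{obs:W}, this integral converges absolutely for every $s$. It can therefore be differentiated under the integral sign. Let $s_0$ be the zero of $\varphi$, and take $u=s_a-s_0$ and $v=-s_b$.

Then $W$ depends only on $u-v$. So $W_u+W_v=0$, and we can take $\rho=0$. Moreover $\E_0[W_u]=\int x^2\,dF<\infty$, which gives [A.2].

It remains to check \eqref{eq:tail}. Put $\lambda_a=-\alpha'/\alpha$ and $\lambda_b=-\beta'/\beta$. The tails of $\alpha$ and $\beta$ are log-concave and integrable. So there are $y_0$ and $c>0$ such that, on $[y_0,\infty)$, both functions are nondecreasing and at least $c$. There we have $\lambda=\max\{\lambda_a,\lambda_b\}\le\lambda_a+\lambda_b-c$, and hence
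\begin{equation}\label{eq:growth}
\exp\Big(\int_0^Y\lambda\Big)\le\frac{C_1e^{-cY}}{\alpha(Y)\beta(Y)}\qquad(Y\ge y_0)
\end{equation}
for a constant $C_1$.

Log-concavity also gives $\beta(y+w)/\beta(y)\le\beta(y_0+w)/\beta(y_0)$ for $y\ge y_0$ and $w\ge0$, and the same for $\alpha$. Since $W$ depends only on $u-v$, it follows that $r(y)\le C_2\alpha(y)\beta(y)$ for $y\ge y_0$, where $C_2=r(y_0)/(\alpha(y_0)\beta(y_0))<\infty$. Therefore
\[
\int_Y^\infty\lambda r\le C_2\int_Y^\infty(\lambda_a+\lambda_b)\alpha\beta=C_2\,\alpha(Y)\beta(Y).
\]
Multiplying by \eqref{eq:growth} bounds the expression in \eqref{eq:tail} by $C_1C_2e^{-cY}$, which tends to zero. \qed

\bigskip
\noindent\textit{Normal signals and binary states}

\smallskip
With normal noise, let $s_i$ be $\tau_i$ times player $i$'s observation. Then $s_i|x\sim N(\tau_ix,\tau_i)$. This has the form in Proposition \ref{prop:reg}, with $\psi_i(x)=\tau_ix^2/2$. With a binary state, let $s_i$ be half the log-likelihood ratio, and take $g_i(\cdot|0)$ proportional to $\sqrt{g_i(\cdot|{+1})\,g_i(\cdot|{-1})}$.

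In the normal model the prior is symmetric. So $\varphi$ is odd, $W=\varphi(u-v)$, $\mu_0=N(0,\tau_a)$ and $\nu_0=N(0,\tau_b)$. The thresholds $m_a(S)$ and $m_b(S)$ solve $\int_S\varphi(m-y)\,d\nu_0(y)=0$ and $\int_S\varphi(m-y)\,d\mu_0(y)=0$, respectively. If $\tau_a=\tau_b$, they always coincide. If $\tau_a\ne\tau_b$, both equal $0$ on $S=\R$. But they differ on $S=(0,\infty)$, because the two half-normal distributions are strictly ordered by stochastic dominance and $\varphi$ is strictly increasing.

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:imp}(ii)}. Consider a threshold equilibrium in which both actions converge to $z^*$ almost surely. We show that the model is balanced. Each on-path history reveals that the types lie in a product of intervals $S_a\times S_b$.

\begin{claim}\label{cl:top}
If $S_a\cap S_b$ has positive length, then $\sup S_a=\sup S_b$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:top}}. Suppose that $\bar u:=\sup S_a>\bar v:=\sup S_b$; the other case is parallel. Extend the history by choosing, at each date and for each player, the action of the types just below $\bar v$. All these histories are on-path, and $b$'s interval has the form $(b_t,\bar v)$.

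Inequality \eqref{eq:onestep} holds at $u=\bar v$. So it holds for all $u$ above some $u_t<\bar v$ that depends only on $b_t$. Thus $a$ plays $+1$ along the path, and her interval is $(a_t,\bar u)$ with
\[
a_t\le a_{t+1}\le\max\{a_t,u_t\}<\bar v .
\]
Types $u<b_t$ play $-1$, so we also have $b_t\le a_{t+1}$.

If $\lim a_t<\bar v$, all pairs with $\lim a_t<u<v<\bar v$ follow this path forever. For them $a$ is always wrong, a contradiction. So $a_t\to\bar v$. For every $v<\bar v$,
\[
\int_{a_t}^{\bar u}W^-d\mu_0\le\int_{a_t}^{\bar v}|W(u,\bar v)|\,d\mu_0\to0,\qquad
\int_{a_t}^{\bar u}W^+d\mu_0\ge\int_{\bar v}^{\bar u}W(u,\bar v)\,d\mu_0>0 .
\]
By the analogue of \eqref{eq:onestep}, all remaining types of $b$ eventually play $+1$. Then $b_t$ and $u_t$ are eventually constant, which contradicts $a_t\to\bar v$. This proves the claim.

\medskip
Now take an on-path history with $S_a=S_b=S$, such as the initial one. By \eqref{eq:onestep} and its analogues, the cutoffs $c_a$ and $c_b$ used there, expressed in $u$ and $v$, lie in the interior of $S$. If $c_a<c_b$, the actions $(+1,+1)$ lead to a history that violates Claim \ref{cl:top}. If $c_a>c_b$, the actions $(-1,-1)$ do. So the players use a common cutoff $c$.

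The last step is the argument of Migrow (2022, Proposition 1). Type $u$ can take either action today and then repeat $b$'s action of today forever. Her loss from tomorrow onward then vanishes as $u\to c$. Letting $u$ approach $c$ from each side shows that type $c$ is myopically indifferent, so $c=m_a(S)$. Likewise $c=m_b(S)$. After either disagreement, both types lie in the same piece of $S$, and the argument repeats. Hence the model is balanced. \qed

\end{document}
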